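\documentclass[12pt]{article}

\usepackage{latexsym,amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\qed}{{\hspace*{\fill}\mbox{$\Box$}}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{On bounding weighted graph homomorphisms greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galvin and Tetali showed that, for any target graph $H$, disjoint unions
of $K_{n,n}$'s admit the most homomorphisms to $H$ among $n$-regular
bipartite graphs. We give a short proof that uses only the pigeonhole
principle and the arithmetic-geometric mean inequality. We choose images
for the vertices on one side of the graph greedily, so that a certain
ratio never decreases, and observe that its final value is $1$.

The argument applies directly to the most general form of their theorem,
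in which the graph is biregular and each side has its own weights.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite, simple, bipartite graph with classes $\cE_G$
and $\cO_G$ and no isolated vertices, and $H$ is a finite graph in which
loops are permitted. We call the vertices of $H$ {\em spins}, and write
$Hom(G,H)$ for the set of maps $f:V(G)\rightarrow V(H)$ that give adjacent
spins to adjacent vertices. Our subject is the following theorem of Galvin
and Tetali \cite{GT}. The case that counts independent sets is due to Kahn
\cite{Kahn}.

\begin{thm} \label{unweighted}
If $G$ is $n$-regular and has $N$ vertices, then for every $H$,
$$|Hom(G,H)|\leq |Hom(K_{n,n},H)|^{N/2n}.$$
\end{thm}

The full result involves weights. Give each spin $i$ two positive
activities $\lambda_i$ and $\mu_i$. Regarding $H$ and the activities as
fixed, define the weight of a homomorphism and the partition function by
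$$w(f)=\prod_{v\in\cE_G}\lambda_{f(v)}\prod_{u\in\cO_G}\mu_{f(u)},
\qquad Z(G)=\sum_{f\in Hom(G,H)}w(f).$$
Call $G$ {\em $(a,b)$-biregular} if its degrees are $a$ on $\cE_G$ and $b$
on $\cO_G$. We name the classes of $K_{a,b}$ so that it is
$(a,b)$-biregular: its $\cE$-class has $b$ vertices and its $\cO$-class
has $a$.

\begin{thm} \label{main}
If $G$ is $(a,b)$-biregular and has $N$ vertices, then for every $H$ and
all positive activities,
$$Z(G)\leq Z(K_{a,b})^{N/(a+b)}.$$
\end{thm}

This is \cite[Prop.\ 1.10]{GT}, whose proof is written out there for
$a=b$. Theorem \ref{unweighted} is the case where $a=b=n$ and all
activities are $1$. The two-sided estimate \cite[Prop.\ 1.9]{GT} also
follows. Let $\eta$ be the largest value of
$(\sum_{i\in A}\lambda_i)(\sum_{j\in B}\mu_j)$ over sets of spins $A,B$
such that each member of $A$ is adjacent to each member of $B$.

\begin{cor} \label{eta}
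If $G$ is $n$-regular and has $N$ vertices, then for every $H$ and all
positive activities,
$$\eta^{N/2}\leq Z(G)\leq 2^{|V(H)|N/2n}\,\eta^{N/2}.$$
\end{cor}

\medskip

The proof in \cite{GT} follows Kahn in using entropy and Shearer's lemma,
and reaches the weighted case by rational approximation and a blow-up of
$H$. (See \cite{Samotij} for a streamlined account of the entropy step.)
The simplest proof that we know of is due to Lubetzky and Zhao \cite{LZ};
see also \cite{Zhao}. It is a few lines long once Finner's inequality
\cite{Finner} is granted. The work lies in that inequality, which is
proved by induction on the number of variables, applying H\"older's
inequality for several functions to successive partial norms. Sah,
Sawhney, Stoner and Zhao \cite{SSSZ} extended Theorem \ref{unweighted} to
triangle-free graphs, by a considerably longer induction.

Our proof, in the setting of Theorem \ref{unweighted}, goes as follows.
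For each $v\in\cE_G$, build a copy $K_v$ of $K_{n,n}$ having the
neighborhood $N(v)$ as one of its sides. We must show that
$$\frac{|Hom(G,H)|^n}{\prod_{v\in\cE_G}|Hom(K_v,H)|}$$
is at most $1$. Fix the spins on $\cO_G$ one at a time, at each stage
counting only homomorphisms that respect the choices made so far. At the
next vertex $u$, choose a spin that is at least as likely in $G$ as it is
on average in the $n$ graphs $K_v$ containing $u$. By the
arithmetic-geometric mean inequality the ratio does not decrease. When all
of $\cO_G$ is fixed, the ratio is exactly $1$.

For example, take $G$ to be the $6$-cycle and count independent sets. The
rule allows us to leave each vertex of $\cO_G$ unoccupied in turn, and the
successive ratios are
$$\frac{18^2}{7\cdot7\cdot7}<\frac{13^2}{5\cdot5\cdot7}
<\frac{10^2}{4\cdot5\cdot5}=\frac{8^2}{4\cdot4\cdot4}=1.$$

The saving is that no inequality of Shearer or Finner type has to be
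established first. We follow a single sequence of choices, so there are no
estimates for different choices to be added up or averaged, and hence no
norms or entropies. The only quantities that appear are restricted
partition functions of the two graphs being compared. Weights and unequal
degrees need no additional step.

\medskip

Several ingredients have precedents. Treating one coordinate at a time
goes back to Loomis and Whitney \cite{LW}, and underlies the usual proofs
of both Finner's and Shearer's inequalities. The closest relative of our
argument is the proof through Finner's inequality: the existence of a good
spin is a dual form of the H\"older step used there. The graphs $K_v$,
carrying constraints inherited from $G$, appear in work of Galvin
\cite{Galvin}, and the induction in \cite{SSSZ} also proceeds by fixing a
spin. The greedy choice is in the spirit of the method of conditional
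expectations \cite{ES}. Our contribution is the proof by a monotone ratio,
which we have not seen elsewhere.

The two elementary facts that we use are recorded in Section
\ref{sectionaveraging}, and Section \ref{sectionproofs} contains the
proofs.

\section{Averaging} \label{sectionaveraging}

The first fact is a form of the pigeonhole principle. If $p$ and $q$ are
probability distributions on the same finite set, then
\begin{equation} \label{pigeon}
\mbox{there is an $i$ with $p(i)>0$ and $p(i)\geq q(i)$.}
\end{equation}
Otherwise, summing $p(i)<q(i)$ over the support of $p$ would give $1<1$.

The second is the arithmetic-geometric mean inequality: for
$t_1,\ldots,t_b\geq0$,
\begin{equation} \label{amgm}
\left(\frac{t_1+\cdots+t_b}{b}\right)^b\geq t_1\cdots t_b.
\end{equation}

\section{Proofs} \label{sectionproofs}

Let $G$ be $(a,b)$-biregular. For $v\in\cE_G$, let $K_v$ be the copy of
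$K_{a,b}$ whose $\cO$-class is $N(v)$ and whose $\cE$-class consists of
$b$ copies of $v$.

A {\em pinning} $x$ is an assignment of spins to some of the vertices of
$\cO_G$. For $F=G$ or $F=K_v$, write $Z_x(F)$ for the total weight of the
members of $Hom(F,H)$ that agree with $x$ at all pinned vertices of $F$.
Call $x$ {\em feasible} if $Z_x(G)>0$. In that case each $Z_x(K_v)$ is
positive too, since a homomorphism $f$ on $G$ yields one on $K_v$ when we
keep its values on $N(v)$ and give every copy of $v$ the spin $f(v)$. So
for feasible $x$ we may set
$$R(x)=\frac{Z_x(G)^b}{\prod_{v\in\cE_G}Z_x(K_v)}.$$

\begin{lemma} \label{step}
Let $x$ be feasible and let $u\in\cO_G$ be unpinned. Write $x_i$ for the
extension of $x$ that pins $u$ to $i$. Then for some spin $i$, the pinning
$x_i$ is feasible and $R(x_i)\geq R(x)$.
\end{lemma}

\noindent {\em Proof: }Put
$$p(i)=\frac{Z_{x_i}(G)}{Z_x(G)},\qquad
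p_v(i)=\frac{Z_{x_i}(K_v)}{Z_x(K_v)}\quad\mbox{for $v\in N(u)$}.$$
Sorting homomorphisms by their spin at $u$ shows that these are
probability distributions on $V(H)$, and hence so is
$q=\frac1b\sum_{v\in N(u)}p_v$. Choose $i$ as in (\ref{pigeon}). Since
$p(i)>0$, the pinning $x_i$ is feasible. The graphs $K_v$ with
$v\notin N(u)$ do not contain $u$, so by (\ref{amgm}),
$$\frac{R(x_i)}{R(x)}=\frac{p(i)^b}{\prod_{v\in N(u)}p_v(i)}
\geq\frac{q(i)^b}{\prod_{v\in N(u)}p_v(i)}\geq1.$$
\qed

\medskip

\noindent {\em Proof of Theorem \ref{main}: }We may assume that $Z(G)>0$,
so that the empty pinning is feasible. Applying Lemma \ref{step} at each
vertex of $\cO_G$ in turn, we reach a feasible pinning $x$ of all of
$\cO_G$ with $R(x)\geq R(\emptyset)$.

The remaining vertices of $G$, and of each $K_v$, now choose their spins
independently. Thus if $c_v$ is the sum of $\lambda_i$ over the spins $i$
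adjacent to $x(u)$ for every $u\in N(v)$, then
\begin{equation} \label{complete}
Z_x(G)=\prod_{v\in\cE_G}c_v\prod_{u\in\cO_G}\mu_{x(u)},
\qquad
Z_x(K_v)=c_v^{\,b}\prod_{u\in N(v)}\mu_{x(u)}.
\end{equation}
Each $u\in\cO_G$ lies in exactly $b$ of the sets $N(v)$, so $R(x)=1$.
Therefore $R(\emptyset)\leq1$, which says that
$$Z(G)^b\leq\prod_{v\in\cE_G}Z(K_v)=Z(K_{a,b})^{|\cE_G|}.$$
Counting edges gives $a|\cE_G|=b(N-|\cE_G|)$, so $|\cE_G|/b=N/(a+b)$, as
required. \qed

\medskip

The same proof gives the extension to general spin systems in
\cite[Thm.\ 1.3]{Galvin}, where every vertex and edge of $G$ has its own
non-negative weight function. Let each copy of $v$ in $K_v$ inherit the
weights of $v$ and of the edges at $v$. A configuration of positive weight
on $G$ still yields one on $K_v$, so Lemma \ref{step} is unaffected. In
(\ref{complete}) one uses each vertex's own activities, and includes the
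weights of the edges at $v$ in each term of $c_v$. The conclusion is again
$Z(G)^b\leq\prod_v Z(K_v)$.

\medskip

For completeness we finish with the deduction of the corollary, which is
the one given in \cite{GT}.

\medskip

\noindent {\em Proof of Corollary \ref{eta}: }If $A$ and $B$ attain
$\eta$, then every map sending $\cE_G$ into $A$ and $\cO_G$ into $B$ is a
homomorphism. These maps have total weight $\eta^{N/2}$, which proves the
first inequality.

For the second, sort the members of $Hom(K_{n,n},H)$ by the set $A$ of
spins used on the $\cE$-class. Given $A$, the $\cO$-class must map into the
set $B$ of spins adjacent to all of $A$, so the contribution of $A$ is at
most $(\sum_{i\in A}\lambda_i)^n(\sum_{j\in B}\mu_j)^n\leq\eta^n$. Hence
$Z(K_{n,n})\leq2^{|V(H)|}\eta^n$, and Theorem \ref{main} completes the
proof. \qed

\begin{thebibliography}{99}

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game,
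{\em J. Combin. Theory Ser. A} {\bf 14} (1973), 298--301.

\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and
some probability inequalities, {\em Ann. Probab.} {\bf 20} (1992),
1893--1901.

\bibitem{Galvin} D. Galvin, Bounding the partition function of
spin-systems, {\em Electron. J. Combin.} {\bf 13} (2006); arXiv:1206.3200.

\bibitem{GT} D. Galvin and P. Tetali, On weighted graph homomorphisms, in
{\em Graphs, Morphisms and Statistical Physics}, DIMACS Ser. Discrete
Math. Theoret. Comput. Sci. {\bf 63} (2004), 97--104; arXiv:1206.3160.

\bibitem{Kahn} J. Kahn, An entropy approach to the hard-core model on
bipartite graphs, {\em Combin. Probab. Comput.} {\bf 10} (2001), 219--237.

\bibitem{LW} L. H. Loomis and H. Whitney, An inequality related to the
isoperimetric inequality, {\em Bull. Amer. Math. Soc.} {\bf 55} (1949),
961--962.

\bibitem{LZ} E. Lubetzky and Y. Zhao, On replica symmetry of large
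deviations in random graphs, {\em Random Structures Algorithms} {\bf 47}
(2015), 109--146; arXiv:1210.7013.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse
Sidorenko inequality, {\em Invent. Math.} {\bf 221} (2020), 665--711;
arXiv:1809.09462.

\bibitem{Samotij} W. Samotij, Entropy methods in combinatorics,
arXiv:2607.24414 (2026).

\bibitem{Zhao} Y. Zhao, Extremal regular graphs: independent sets and
graph homomorphisms, {\em Amer. Math. Monthly} {\bf 124} (2017), 827--843;
arXiv:1610.09210.

\end{thebibliography}

\end{document}
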